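\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\flip}{\boldsymbol{\sigma}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\wW}{\mathbb{W}}
\newcommand{\staru}{\,\overline{*}\,}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Linf}{L^\infty}
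\newcommand{\Ltwo}{L^2}

\title[Integrable coideals and idempotent states]{Integrable coideals, idempotent states\\ and the multiplicative unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kasprzak and Khosravi which identifies the idempotent states on a locally compact quantum group $\GG$ with the integrable coideals of $\Linf(\GG)$ invariant under the scaling group. We assign to a coideal a projection defined by the multiplicative unitary alone. Compression by this projection gives a conditional expectation, and the Stinespring dilation of the expectation gives the state. The proof of the bijection does not use Takesaki's theorem, unitary implementations of actions, the representation theory of multipliers or any earlier result on idempotent states. We also recover the invariance of both Haar weights and the description of $\psi$-expected coideals.
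\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An idempotent probability measure on a locally compact group $G$ is the Haar measure of a compact subgroup $K$, and convolution with it is the averaging map from $\Linf(G)$ onto $\Linf(G/K)$. On a locally compact quantum group $\GG$ an idempotent state need not come from a quantum subgroup \cite{Pal}, but it still has an algebra of ``functions on cosets'', which is a coideal in $\Linf(\GG)$. The coideals arising in this way were described in terms of conditional expectations by Franz and Skalski \cite{FS} for coamenable compact quantum groups, and by Salmi and Skalski \cite{SaS1,SaS} in the locally compact case.

Kasprzak and Khosravi found an intrinsic description \cite[Proposition 4.1, Theorem 4.2, Corollary 4.3]{KK}: for an arbitrary $\GG$, idempotent states correspond bijectively to integrable coideals preserved by the scaling group. Their passage from a coideal $\sN$ to a state has four steps. The Podle\'s condition shows that $\sN$ is invariant under the modular group of the right Haar weight. Takesaki's theorem provides a conditional expectation onto $\sN$. Vaes' canonical implementation \cite{Vaes} shows that the expectation is covariant. Finally the state is supplied by the theorems of Junge, Neufang and Ruan \cite{JNR} and of Daws \cite{Daws} on multipliers. The opposite passage relies on \cite{SaS}. The later papers \cite{FK,Kas} add group-like projections to the correspondence, and they use the theorem of \cite{KK} as an input.

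In this paper we prove the theorem directly from the basic properties of the multiplicative unitary $\ww$. Given $\sN$, let $Q$ be the largest projection such that the second leg of $\ww(Q\otimes\I)$ lies in $\sN$. If $\sN$ is preserved by the scaling group, a short computation with the antipode gives
\[
(\I\otimes Q)\ww(\I\otimes Q)=\ww(Q\otimes Q).
\]
This one identity replaces the first three steps. It says that compression by $Q$ maps $\Linf(\GG)$ into $\sN Q$, which is a copy of $\sN$ when $\sN$ is integrable, and that the resulting expectation $E$ satisfies $(\id\otimes E)(\ww)=\ww(Q\otimes\I)$. For the fourth step we observe that the Stinespring dilation of $E$ turns $\ww$ into a product $\ww_{13}U_{12}$. The state we are looking for is a vector state of the representation $U$.

The results themselves are not new, and several ideas are borrowed. That the projection onto $\Ltwo(\sN)$ is group-like, and that $\sN$ can be recovered from it by slicing $\ww$, is shown in \cite{FK,Kas}; we turn the latter relation into a definition. Recovering an expectation from a compression is the device behind Takesaki's theorem \cite[Theorem IX.4.2]{Tak}. Proposition \ref{lift} is the unital case of the main theorem of \cite{Daws}, and Step 1 of its proof adapts a computation of \cite{JNR,Daws} based on the principle that invariant elements are scalar (see also \cite{MRW}). Daws first extends $E$ to $B(\Ltwo(\GG))$, then builds an isometry from a dilation of the extension, and then proves that this isometry is unitary. We dilate $E$ itself, and $U$ appears as a product of two unitaries. A general equivariant Stinespring theorem, which we shall not need, is given in \cite[Theorem 2.4]{CDK}.

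Section \ref{prel} fixes the notation and lists the standard facts on which the proof rests. In Section \ref{lifsec} we lift a covariant completely positive map to a state on the universal $\C^*$-algebra. Section \ref{main} contains the correspondence (Corollary \ref{bij}) and its version for $\psi$-expected coideals (Theorem \ref{expected}). Modular automorphism groups enter only after the bijection has been established, for the left Haar weight and for Theorem \ref{expected}.

\section{Preliminaries}\label{prel}

Let $\GG$ be a locally compact quantum group \cite{KV,KVvN}. We follow the conventions of \cite{KK} and abbreviate $\sM=\Linf(\GG)$, $\hh\sM=\Linf(\hh\GG)$. The comultiplication, the scaling group and the left and right Haar weights of $\GG$ are $\Delta$, $\tau$, $\varphi$ and $\psi$. Objects belonging to $\hh\GG$ carry a hat. Both algebras act on the GNS space $\Ltwo=\Ltwo(\GG)$ of $\psi$, and $\eta\colon D(\eta)\to\Ltwo$ is the GNS map. The flip is denoted by $\flip$, and for a functional $\theta$ we put $\bar\theta(x)=\overline{\theta(x^*)}$.

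By a \emph{slice} of an operator $X$ whose first leg acts on $\Ltwo$ we mean an operator $(\theta\otimes\id)(X)$ with $\theta\in B(\Ltwo)_*$. For a von Neumann subalgebra $\sN\subset\sM$ let $\sN^\perp=\{\mu\in\sM_*:\mu|_\sN=0\}$. An element $X\in B(\Ltwo)\vtens\sM$ lies in $B(\Ltwo)\vtens\sN$ if and only if all its slices lie in $\sN$, that is, if and only if $(\id\otimes\mu)(X)=0$ for all $\mu\in\sN^\perp$.

\begin{definition}
A von Neumann subalgebra $\sN\subset\sM$ is a \emph{coideal} if $\Delta(\sN)\subset\sM\vtens\sN$. It is \emph{integrable} if $\psi|_\sN$ is semifinite, i.e.\ $\sN\cap D(\eta)$ is $\sigma$-weakly dense in $\sN$. It is \emph{$\psi$-expected} if it is the range of a normal conditional expectation preserving $\psi$.
\end{definition}

We shall use the following standard facts. The first three come from \cite{KV,KVvN}.

\begin{itemize}
\item[(F1)] The multiplicative unitary $\ww\in\hh\sM\vtens\sM$ satisfies $\ww_{12}\ww_{13}\ww_{23}=\ww_{23}\ww_{12}$, and its slices are $\sigma$-weakly dense in $\sM$. We have
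\[
\Delta(x)=\ww(x\otimes\I)\ww^*,\qquad
\hh\Delta(y)=\flip\bigl(\ww^*(\I\otimes y)\ww\bigr),\qquad
(\id\otimes\Delta)(\ww)=\ww_{12}\ww_{13},
\]
and $(\id\otimes\mu)(\ww)\eta(x)=\eta\bigl((\id\otimes\mu)\Delta(x)\bigr)$ for $x\in D(\eta)$, $\mu\in\sM_*$.

\item[(F2)] If $x\in\sM$ and $\Delta(x)=\I\otimes x$, then $x\in\CC\I$. For every $x\in\sM^+$, integrable or not, and every normal state $\mu$ we have $\psi\bigl((\id\otimes\mu)\Delta(x)\bigr)=\psi(x)$; see \cite[Proposition 3.1]{KVvN}.

\item[(F3)] The antipode $\hh S=\hh R\circ\hh\tau_{-i/2}$ is antimultiplicative on its domain, which is an algebra. Here $\hh R$ is an involutive $*$-antiautomorphism commuting with $\hh\tau$, and $\hh\Delta\circ\hh R=\flip\circ(\hh R\otimes\hh R)\circ\hh\Delta$. Moreover $(\hh\tau_t\otimes\tau_t)(\ww)=\ww$.

\item[(F4)] (\cite[Section 5]{univ}, \cite[Theorem 1.6]{Wor}.) The half-lifted unitary $\wW\in\mathrm{M}(\C_0(\hh\GG)\otimes\C_0^u(\GG))$ satisfies $(\id\otimes\Delta^u)(\wW)=\wW_{12}\wW_{13}$, and its slices are norm dense in $\C_0^u(\GG)$. The unitaries $U\in\hh\sM\vtens B(H)$ with
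\begin{equation}\label{rep}
\ww_{12}U_{13}U_{23}=U_{23}\ww_{12}
\end{equation}
are exactly the operators $(\id\otimes\rho)(\wW)$, where $\rho$ is a non-degenerate representation of $\C_0^u(\GG)$ on $H$. For such $U$, in particular for $U=\ww$, and for $\nu\in B(H)_*$ we have $(\id\otimes\nu)(U^*)\in D(\hh S)$ and
\begin{equation}\label{anti}
\hh S\bigl((\id\otimes\nu)(U^*)\bigr)=(\id\otimes\nu)(U).
\end{equation}
\end{itemize}

Let $E\colon\sM\to\sM$ be a normal unital completely positive map and let $Q\in\hh\sM$. The relation
\begin{equation}\label{symbol}
(\id\otimes E)(\ww)=\ww(Q\otimes\I)
\end{equation}
will be used throughout. Since the slices of $\ww$ are dense, it makes $E$ and $Q$ determine each other, and $E$ is idempotent if and only if $Q$ is. It also implies that $E$ is covariant:
\begin{equation}\label{cov}
\Delta\circ E=(\id\otimes E)\circ\Delta.
\end{equation}
Indeed, both sides of \eqref{cov}, applied to the second leg of $\ww$, give $\ww_{12}\ww_{13}(Q\otimes\I\otimes\I)$.

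For a state $\omega$ on $\C_0^u(\GG)$ and $x\in\sM$ we put
\[
P_\omega=(\id\otimes\omega)(\wW),\qquad
E_\omega(x)=\omega\staru x=(\id\otimes\omega)\bigl(\wW(x\otimes\I)\wW^*\bigr).
\]
Let $(\rho,H,\Omega)$ be the GNS triple of $\omega$ and $U=(\id\otimes\rho)(\wW)$. Then $E_\omega$ is a compression of $x\mapsto U(x\otimes\I)U^*$, so it is normal, unital and completely positive. Writing \eqref{rep} as $U_{23}\ww_{12}U_{23}^*=\ww_{12}U_{13}$, we see that $(E_\omega,P_\omega)$ satisfies \eqref{symbol}, and in particular that $E_\omega(\sM)\subset\sM$. By (F4), $P_\omega$ determines $\omega$ and $P_{\omega\staru\omega}=P_\omega^2$, where $\omega\staru\omega=(\omega\otimes\omega)\circ\Delta^u$. Thus $\omega$ is an \emph{idempotent state}, i.e.\ $\omega\staru\omega=\omega$, if and only if $E_\omega$ is idempotent. In this case we write
\[
\sN_\omega=E_\omega(\sM)=\{x\in\sM:\omega\staru x=x\}.
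\]

\section{A lifting result for completely positive maps}\label{lifsec}

In this section we show that every pair satisfying \eqref{symbol} comes from a state.

\begin{proposition}\label{lift}
Let $E\colon\sM\to\sM$ be a normal unital completely positive map and let $Q\in\hh\sM$ satisfy \eqref{symbol}. Then there is a state $\omega$ on $\C_0^u(\GG)$ such that $Q=P_\omega$ and $E=E_\omega$.
\end{proposition}

\begin{proof}
Let $E(x)=v^*\pi(x)v$ be the minimal Stinespring dilation. Thus $\pi$ is a normal unital representation of $\sM$ on a Hilbert space $K$, $v\colon\Ltwo\to K$ is an isometry, and $\pi(\sM)v\Ltwo$ is total in $K$. For $\theta\in B(\Ltwo)_*$ we put
\[
\Pi=(\id\otimes\pi)(\ww),\qquad
T=\Pi^*(\I\otimes v)\ww,\qquad
T_\theta=(\theta\otimes\id)(T)\in B(\Ltwo,K).
\]
Let $H\subset B(\Ltwo,K)$ be the norm closed linear span of $v$ and all the $T_\theta$.

\emph{Step 1: $h^*k\in\CC\I$ for all $h,k\in H$.} We have $v^*v=\I$. By \eqref{symbol}, $(\I\otimes v^*)T=(\id\otimes E)(\ww^*)\ww=Q^*\otimes\I$, so $v^*T_\theta$ is a scalar. Next, $T_\theta^*T_\kappa=(\bar\theta\otimes\kappa\otimes\id)(Y)$, where
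\[
Y=\ww_{13}^*\,(\id\otimes\id\otimes E)(\ww_{13}\ww_{23}^*)\,\ww_{23}\in\hh\sM\vtens\hh\sM\vtens\sM.
\]
Using \eqref{cov} we compute
\[
(\id\otimes\id\otimes\Delta)(Y)
=\ww_{14}^*\ww_{13}^*\,(\id\otimes\id\otimes\id\otimes E)(\ww_{13}\ww_{14}\ww_{24}^*\ww_{23}^*)\,\ww_{23}\ww_{24}
=Y_{124},
\]
because $\ww_{13}$ and $\ww_{23}^*$ can be pulled out of the map acting on the fourth leg. Hence $\Delta(T_\theta^*T_\kappa)=\I\otimes T_\theta^*T_\kappa$, and $T_\theta^*T_\kappa$ is a scalar by (F2).

\emph{Step 2: $K=H\otimes\Ltwo$.} By Step 1, $H$ is a Hilbert space with $\langle h,k\rangle\I=h^*k$, and $h\otimes\xi\mapsto h\xi$ is an isometry of $H\otimes\Ltwo$ onto a closed subspace $K_0\subset K$. All slices of $T$ take values in $K_0$, so $T$ takes values in $\Ltwo\otimes K_0$. Then so does $T\ww^*=\Pi^*(\I\otimes v)$. Slicing, we get $\pi(a)v\Ltwo\subset K_0$ for all slices $a$ of $\ww^*$, and $K_0=K$ by minimality. From now on we identify $K$ with $H\otimes\Ltwo$, so that $h\in H$ is the operator $\xi\mapsto h\otimes\xi$.

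\emph{Step 3: $\Pi=\ww_{13}U_{12}$ for a unitary $U\in\hh\sM\vtens B(H)$.} For $h\in H$ and $\theta\in B(\Ltwo)_*$ put
\[
\theta\cdot h=(\theta\otimes\id)\bigl(\Pi^*(\I\otimes h)\ww\bigr)\in B(\Ltwo,K).
\]
We claim that $\theta\cdot h\in H$. Clearly $\theta\cdot v=T_\theta$. The pentagonal equation gives
\begin{equation}\label{pent}
\ww_{13}\ww_{23}=\ww_{12}^*\ww_{23}\ww_{12},\qquad
\Pi_{13}\Pi_{23}=\ww_{12}^*\Pi_{23}\ww_{12},
\end{equation}
so $\Pi_{23}^*T_{13}\ww_{23}=\ww_{12}^*T_{23}\ww_{12}$. Applying $\kappa\otimes\theta\otimes\id$ we find that $\theta\cdot T_\kappa=T_{\theta'}$, where $\theta'(y)=(\kappa\otimes\theta)(\ww^*(\I\otimes y)\ww)$. The claim follows by linearity and continuity. Now the unitary $\Pi^*\ww_{13}$ on $\Ltwo\otimes H\otimes\Ltwo$ satisfies
\[
(\theta\otimes\id\otimes\id)(\Pi^*\ww_{13})(h\otimes\xi)=(\theta\cdot h)\xi=(\theta\cdot h)\otimes\xi .
\]
Therefore it commutes with $\I\otimes\I\otimes B(\Ltwo)$, i.e.\ it is of the form $U_{12}^*$. The first leg of $U$ lies in $\hh\sM$, since this is true of $\Pi$ and $\ww$.

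\emph{Step 4: the state.} On $\Ltwo\otimes\Ltwo\otimes H\otimes\Ltwo$ the second identity in \eqref{pent} reads
\[
\ww_{12}\ww_{14}U_{13}\ww_{24}U_{23}=\ww_{24}U_{23}\ww_{12}.
\]
Since $U_{13}$ commutes with $\ww_{24}$ and $\ww_{12}\ww_{14}\ww_{24}=\ww_{24}\ww_{12}$, this is \eqref{rep}. By (F4), $U=(\id\otimes\rho)(\wW)$ for a non-degenerate representation $\rho$ of $\C_0^u(\GG)$ on $H$. Let $\omega=\langle v,\rho(\cdot)v\rangle$ be the state given by the unit vector $v\in H$. Then
\[
\ww(Q\otimes\I)=(\id\otimes E)(\ww)=(\I\otimes v^*)\ww_{13}U_{12}(\I\otimes v)=\ww(P_\omega\otimes\I).
\]
Hence $Q=P_\omega$, and consequently $E=E_\omega$.
\end{proof}

\section{Idempotent states and integrable coideals}\label{main}

We begin with the passage from states to coideals.

\begin{proposition}\label{forward}
Let $\omega$ be an idempotent state on $\GG$. Then $\sN_\omega$ is an integrable coideal preserved by $\tau$, and $E_\omega$ is a normal conditional expectation onto $\sN_\omega$ preserving $\psi$.
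\end{proposition}

\begin{proof}
Write $E=E_\omega$ and $P=P_\omega$, and let $U$ and $\Omega$ be as in Section \ref{prel}. The space $\sN_\omega$ is unital, self-adjoint and $\sigma$-weakly closed. By \eqref{symbol} it is the $\sigma$-weak closure of the set of slices of $\ww(P\otimes\I)$.

Being a contractive idempotent, $P$ is an orthogonal projection. For $\zeta\in P\Ltwo$ we have $\langle\zeta\otimes\Omega,U(\zeta\otimes\Omega)\rangle=\|\zeta\|^2$, so $U$ fixes $\zeta\otimes\Omega$. Let $\alpha(x)=U(x\otimes\I)U^*$. By \eqref{rep}, $(\id\otimes\alpha)(\ww(P\otimes\I))=\ww_{12}U_{13}(P\otimes\I\otimes\I)$, and on $\Ltwo\otimes\Ltwo\otimes\Omega$ the factor $U_{13}$ can be dropped. Slicing, we obtain
\[
\alpha(a)(\xi\otimes\Omega)=a\xi\otimes\Omega,\qquad a\in\sN_\omega,\ \xi\in\Ltwo.
\]
Since $E$ is the compression of $\alpha$ to $\Ltwo\otimes\Omega$, it follows that $E(xa)=E(x)a$ for $x\in\sM$ and $a\in\sN_\omega$. Thus $\sN_\omega$ is a von Neumann algebra and $E$ is a conditional expectation onto it. By \eqref{cov}, $\sN_\omega$ is a coideal.

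Integrability is checked as in \cite[Proposition 4.1]{KK}. For $x\in\sM^+$ and a normal state $\mu$, (F2) and \eqref{cov} give
\[
\psi(E(x))=\psi\bigl((\id\otimes\mu)\Delta(E(x))\bigr)=\psi\bigl((\id\otimes\mu\circ E)\Delta(x)\bigr)=\psi(x).
\]
So $E$ preserves $\psi$, and since $E$ is normal, $\psi|_{\sN_\omega}$ is semifinite.

Finally, $P=P^*$ and \eqref{anti} give $\hh S(P)=P$, whence $\hh\tau_{-i}(P)=\hh S^2(P)=P$. The function $t\mapsto\hh\tau_t(P)$ therefore extends to a bounded entire function of period $i$, so it is constant. By (F3), $\hh\tau_t\otimes\tau_t$ fixes $\ww(P\otimes\I)$, and we conclude that $\tau_t(\sN_\omega)=\sN_\omega$.
\end{proof}

We now turn to the converse. For a coideal $\sN$ let $Q_\sN$ be the orthogonal projection onto
\[
\bigcap_{\mu\in\sN^\perp}\ker\,(\id\otimes\mu)(\ww).
\]
The operators $(\id\otimes\mu)(\ww)$ belong to $\hh\sM$, hence so does $Q_\sN$. By the slice criterion of Section \ref{prel}, for every $y\in B(\Ltwo)$ we have
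\begin{equation}\label{max}
\ww(y\otimes\I)\in B(\Ltwo)\vtens\sN\iff Q_\sN y=y.
\end{equation}

\begin{lemma}\label{key}
Let $\sN$ be a coideal and $Q=Q_\sN$. Then:
\begin{itemize}
\item[(i)] $Q$ commutes with $\sN$;
\item[(ii)] $Q\eta(x)=\eta(x)$ whenever $x\in D(\eta)$ and $\Delta(x)\in\sM\vtens\sN$;
\item[(iii)] if $\sN$ is preserved by $\tau$, then $(\I\otimes Q)\ww(\I\otimes Q)=\ww(Q\otimes Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x\in\sN$ we have $\ww(xQ\otimes\I)=\Delta(x)\ww(Q\otimes\I)\in B(\Ltwo)\vtens\sN$, so $QxQ=xQ$ by \eqref{max}. The same holds for $x^*$, hence $Qx=xQ$.

(ii) For $\mu\in\sN^\perp$ we have $(\id\otimes\mu)(\ww)\eta(x)=\eta\bigl((\id\otimes\mu)\Delta(x)\bigr)=0$.

(iii) We first show that $\hh R(Q)=Q$. The space $\sN^\perp$ is invariant under $\tau$, and $\hh\tau_t((\id\otimes\mu)(\ww))=(\id\otimes\mu\circ\tau_{-t})(\ww)$. Thus $\hh\tau_t(Q)=Q$, so $Q\in D(\hh S)$ and $\hh S(Q)=\hh R(Q)$. Let $\mu\in\sN^\perp$. Then $\bar\mu\in\sN^\perp$, so $(\id\otimes\bar\mu)(\ww)Q=0$ and, taking adjoints, $Q(\id\otimes\mu)(\ww^*)=0$. Applying $\hh S$ and using \eqref{anti} we get
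\[
(\id\otimes\mu)(\ww)\,\hh R(Q)=0,\qquad\mu\in\sN^\perp.
\]
This means that $\hh R(Q)\leq Q$. As $\hh R$ is an involution, $\hh R(Q)=Q$.

By (i) and \eqref{max}, $\I\otimes Q$ commutes with $\ww(Q\otimes\I)$. Hence $\ww^*(\I\otimes Q)\ww(Q\otimes\I)=Q\otimes Q$, that is,
\[
\hh\Delta(Q)(\I\otimes Q)=Q\otimes Q.
\]
Applying the antiautomorphism $\flip\circ(\hh R\otimes\hh R)$ and taking adjoints, we obtain $\hh\Delta(Q)(Q\otimes\I)=Q\otimes Q$. After a flip this reads $\ww^*(\I\otimes Q)\ww(\I\otimes Q)=Q\otimes Q$, as required.
\end{proof}

\begin{lemma}\label{compress}
Let $\sN$ be a coideal preserved by $\tau$, and suppose that the map $x\mapsto xQ_\sN$ is injective on $\sN$. Then $\sN=\sN_\omega$ for some idempotent state $\omega$.
\end{lemma}

\begin{proof}
Let $Q=Q_\sN$. By Lemma \ref{key}(i), $x\mapsto xQ$ is an isomorphism of $\sN$ onto the von Neumann algebra $\sN Q$ acting on $Q\Ltwo$. Slicing the identity of Lemma \ref{key}(iii) we get
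\begin{equation}\label{comp}
Q\,(\theta\otimes\id)(\ww)\,Q=(\theta\otimes\id)\bigl(\ww(Q\otimes\I)\bigr)\,Q,
\end{equation}
and the right hand side lies in $\sN Q$ by \eqref{max}. By density, $Q\sM Q\subset\sN Q$. So the formula
\[
E(x)Q=QxQ,\qquad E(x)\in\sN,
\]
defines a normal unital completely positive map $E\colon\sM\to\sN$ which is the identity on $\sN$. Equation \eqref{comp} says that $(E,Q)$ satisfies \eqref{symbol}. By Proposition \ref{lift}, $E=E_\omega$ for a state $\omega$. This state is idempotent because $E$ is, and $\sN_\omega=E(\sM)=\sN$.
\end{proof}

\begin{theorem}\label{converse}
Let $\sN\subset\Linf(\GG)$ be an integrable coideal preserved by the scaling group. Then there is exactly one idempotent state $\omega$ on $\GG$ such that $\sN=\{x\in\Linf(\GG):\omega\staru x=x\}$. The map $x\mapsto\omega\staru x$ is the only conditional expectation onto $\sN$ which preserves $\psi$.
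\end{theorem}

\begin{proof}
Let $z\in\sN$ and $zQ_\sN=0$. By Lemma \ref{key}(ii), $\eta(za)=zQ_\sN\eta(a)=0$ for all $a\in\sN\cap D(\eta)$. These elements are dense in $\sN$, so $z=0$. Lemma \ref{compress} now provides $\omega$, and $E_\omega$ is a $\psi$-preserving conditional expectation onto $\sN$ by Proposition \ref{forward}.

Let $F$ be any $\psi$-preserving conditional expectation onto $\sN$. For $x\in\sM^+$ and $a\in\sN\cap D(\eta)$ we have
\[
\langle\eta(a),F(x)\eta(a)\rangle=\psi(F(a^*xa))=\psi(a^*xa),
\]
and the same holds for $E_\omega$. Put $z=F(x)-E_\omega(x)\in\sN$. By polarization, $\langle\eta(b),\eta(za)\rangle=0$ for all $a,b\in\sN\cap D(\eta)$. Taking $b=za$ we get $za=0$, so $z=0$ and $F=E_\omega$. In particular $\sN$ determines $E_\omega$, and hence $\omega$.
\end{proof}

\begin{corollary}\label{bij}
For every locally compact quantum group $\GG$, the map $\omega\mapsto\sN_\omega$ is a bijection from the set of idempotent states on $\GG$ onto the set of integrable coideals of $\Linf(\GG)$ preserved by the scaling group. The conditional expectation $E_\omega$ onto $\sN_\omega$ preserves both $\psi$ and $\varphi$.
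\end{corollary}

\begin{proof}
Everything except the invariance of $\varphi$ is contained in Proposition \ref{forward} and Theorem \ref{converse}. Write $E=E_\omega$ and $\sN=\sN_\omega$. Recall from \cite{KV,KVvN} that the modular element $\delta$ satisfies $\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$, and that the Connes cocycle $u_t=(D\varphi:D\psi)_t$ is a scalar multiple of $\delta^{-it}$.

Following the idea of \cite{SaS}, we first show that $\delta^{it}\in\sN$. By \eqref{cov}, the element $y=\delta^{-it}E(\delta^{it})$ satisfies $\Delta(y)=\I\otimes y$, so $E(\delta^{it})=c_t\delta^{it}$ with $c_t\in\CC$. The function $t\mapsto c_t$ is continuous, $c_t^2=c_t$ and $c_0=1$. Hence $c_t=1$, and $u_t\in\sN$ for all $t$.

The rest is general weight theory. Since $E$ preserves $\psi$, it is faithful and $\psi=\psi_0\circ E$, where $\psi_0=\psi|_\sN$. For all normal semifinite faithful weights $\chi,\chi'$ on $\sN$ we have, by \cite[Theorem 4.7]{Haa},
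\begin{equation}\label{haa}
\sigma_t^{\chi\circ E}|_\sN=\sigma_t^{\chi},\qquad
(D(\chi'\circ E):D(\chi\circ E))_t=(D\chi':D\chi)_t.
\end{equation}
So $(u_t)$ is a unitary $\sigma^{\psi_0}$-cocycle in $\sN$. By Connes' theorem \cite[Theorem VIII.3.8]{Tak}, $u_t=(D\varphi_0:D\psi_0)_t$ for a normal semifinite faithful weight $\varphi_0$ on $\sN$. By \eqref{haa}, $\varphi_0\circ E$ and $\varphi$ have the same cocycle with respect to $\psi$. Thus $\varphi=\varphi_0\circ E$, and $\varphi\circ E=\varphi$.
\end{proof}

\begin{remark}
In the construction of $\omega$ from $\sN$ each hypothesis is used once. Invariance under $\tau$ gives $\hh R(Q_\sN)=Q_\sN$, and integrability makes $\sN$ act faithfully on the range of $Q_\sN$. Examples of integrable coideals which are not preserved by $\tau$, such as the non-standard embeddable Podle\'s spheres, can be found in \cite{Kas}.
\end{remark}

Lemma \ref{compress} also yields \cite[Theorem 4.5]{KK}, in which the scaling group is not mentioned.

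\begin{theorem}\label{expected}
The map $\omega\mapsto\sN_\omega$ is a bijection from the set of idempotent states on $\GG$ onto the set of $\psi$-expected coideals of $\Linf(\GG)$. The $\psi$-preserving conditional expectation onto such a coideal satisfies \eqref{cov}.
\end{theorem}

\begin{proof}
In view of Proposition \ref{forward} and Theorem \ref{converse}, it suffices to show that a $\psi$-expected coideal $\sN$ is of the form $\sN_\omega$. Such a coideal is integrable, and it is preserved by $\sigma^\psi$ by the first formula in \eqref{haa}. Let $\sN_1=\bigcap_{t\in\RR}\tau_t(\sN)$. The relation $\Delta\circ\sigma^\psi_t=(\sigma^\psi_t\otimes\tau_{-t})\circ\Delta$ of \cite[Proposition 6.8]{KV} gives
\[
\tau_{-t}\bigl((\mu\otimes\id)\Delta(x)\bigr)=(\mu\circ\sigma^\psi_{-t}\otimes\id)\Delta(\sigma^\psi_t(x))\in\sN,\qquad x\in\sN,\ \mu\in\sM_*.
\]
Hence $\Delta(\sN)\subset\sM\vtens\sN_1$. In particular $\sN_1$ is a coideal, and it is clearly preserved by $\tau$. By Lemma \ref{key}(ii), $Q_{\sN_1}$ fixes $\eta(a)$ for all $a\in\sN\cap D(\eta)$. As in the proof of Theorem \ref{converse}, it follows that $z\mapsto zQ_{\sN_1}$ is injective on $\sN_1$. So $\sN_1=\sN_\omega$ for an idempotent state $\omega$, by Lemma \ref{compress}. Finally, for $x\in\sN$ we have $\Delta(E_\omega(x))=(\id\otimes E_\omega)\Delta(x)=\Delta(x)$. Thus $x\in\sN_\omega$, and $\sN=\sN_\omega$.
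\end{proof}

\end{document}
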